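\documentclass[12pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Pro}{\mathsf{P}}
\newcommand{\Exp}{\mathsf{E}}
\newcommand{\sG}{\mathsf{G}}
\newcommand{\sV}{\mathsf{V}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\frL}{\mathfrak{L}}
\let\al=\alpha \let\be=\beta \let\ga=\gamma \let\de=\delta
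\let\ve=\varepsilon \let\ka=\kappa \let\la=\lambda \let\om=\omega
\let\si=\sigma \let\ze=\zeta
\let\De=\Delta \let\Ga=\Gamma \let\La=\Lambda
\newcommand{\dL}{\partial\La}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[Random boundary conditions below the critical temperature]
{The Ising model with random boundary conditions at all temperatures
below the critical one}
\author{Claude}
\date{Autonomous unpublished manuscript}


\subjclass[2020]{82B20, 82B44, 60K35}

\keywords{Chaotic size dependence, metastates, random-cluster model,
coarse graining, anti-concentration.}

\begin{abstract}
We find the almost sure limit points of the Ising measures in
increasing cubes with independent symmetric boundary spins, for every
$d\geq2$ and every $\be>\be_c$. If $d\geq4$, they are the two pure
phases. If $d=2$ or $3$, they are all the mixtures of these two phases.
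This answers a question of Newman and Stein and proves a conjecture of
van Enter, Neto\v cn\'y and Schaap. We also treat symmetric
i.i.d.\ boundary fields of arbitrary strength, and we characterize the
sequences of cubes along which no mixture appears. Earlier results
required a very low temperature, together with either a weak boundary
coupling or $d=2$.
\end{abstract}

\maketitle

\section{Introduction}

Below the critical temperature, the state of an Ising ferromagnet in a
large box is decided at the boundary. A constant boundary condition
selects one of the pure phases $\mu^+$ and $\mu^-$, a free one gives
their symmetric mixture, and Dobrushin's forces an interface. For a spin
glass it is not known how to match a boundary condition to a phase.
Newman and Stein \cite{NS92} argued that a boundary condition chosen in
ignorance of the phases should then produce \emph{chaotic size
dependence}: the finite-volume states keep moving as the volume grows.
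Their statistics are described by a metastate \cite{NS97}. As a test
case they proposed the ferromagnet with independent symmetric boundary
spins. It is expected to alternate at random between $\mu^+$ and $\mu^-$
in every dimension $d\geq2$ and at every subcritical temperature.

The first rigorous result is due to van Enter, Medve\v d and
Neto\v cn\'y \cite{EMN}. They took bounded symmetric boundary fields and
a bulk coupling $\be$ so large, compared with these fields, that
interfaces are suppressed for every realization. For $d\geq4$ they proved
that $\mu^+$ and $\mu^-$ are almost surely the only limit points. For
$d=2,3$ they proved this along cubes of sides $[n^{4-d+\om}]$, $\om>0$.
Van Enter, Neto\v cn\'y and Schaap \cite{ENS} then treated boundary spins
coupled at full strength, for $d=2$, large $\be$, and sides at least
$n^{2+\om}$. Their multi-scale expansion shows that a square of side $n$
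is far from both phases with probability $O(n^{-1/2+\al})$ when
$\be\geq\be_0(\al)$. In \cite[Section~3]{ENS} they conjectured that the
true order is $n^{-1/2}$. They also conjectured that, along the full
sequence of cubes, the limit points are $\mu^\pm$ for $d\geq4$ and all
translation-invariant Gibbs measures for $d=2,3$. Surveys are given in
\cite{ENS06,EEL19}, and long-range models are studied in \cite{EEL24}.
As far as we know, there has been no result for full-strength boundary
conditions in $d\geq3$, none outside the range of low-temperature
expansions, and no proof that a mixture does occur in the
nearest-neighbour model at positive temperature.

We prove these conjectures for all $\be>\be_c$. The probability of being
far from both phases turns out to be of exact order $n^{-(d-1)/2}$. This
also holds for every non-degenerate symmetric law of the boundary
fields, without a moment assumption, which includes the extension to
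arbitrary laws proposed in \cite[Section~6]{EMN}.

The exponent can be read off from the toy model of \cite{EMN}, in which
all spins are equal. If there are $N$ boundary fields $\la_x=\pm1$, the
magnetization is $f(\la)=\tanh\sum_x\la_x$, and it stays away from $\pm1$
with probability of order $N^{-1/2}$. The upper bound has a proof which
uses no local-limit theorem. Let $\la^x$ be $\la$ with the field at $x$
reversed. Since $f$ is increasing and $|f|\leq1$,
\begin{equation}\label{eq: toy}
  \Exp\sum_x|f(\la)-f(\la^x)|
  =2\,\Exp\Bigl[f(\la)\sum_x\sgn\la_x\Bigr]\leq2\sqrt N .
\end{equation}
Whenever $f$ is away from $\pm1$, the sum on the left is at least $cN$,
so this has probability $O(N^{-1/2})$. Inequality \eqref{eq: toy} is the
standard bound on the influences of a monotone function \cite{OD}. The
use of monotonicity for anti-concentration goes back to Erd\H os
\cite{Er}.

By the FKG inequality, \eqref{eq: toy} remains true for the
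magnetization at the centre of the actual Ising model. We therefore have
to show that, in a mixed state, most boundary spins are correlated with
the central one. This follows once a single phase is known to fill the
cube from its centre up to a bounded distance from the boundary. To
prove that, we cut a boundary layer of bounded thickness into pieces and
reverse both the spins and the fields in those pieces which face the
minus phase. The idea of reversing a random field together with the
spins, and of paying for it by concentration of the free energy, is due
to Ding and Zhuang \cite{DZ}. Ding, Liu and Xia \cite{DLX} combined it
with Pisztora's coarse graining \cite{Pi} for weak bulk fields. Cutting
along a layer that meets few sites of the wrong phase is familiar from
the Wulff construction \cite{Bo99,CP}.

Section~\ref{sec: model} defines the model and states the results.
Section~\ref{sec: rc} introduces the random-cluster representation, and
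Section~\ref{sec: control} uses it to exclude interfaces and to bound
the boundary correlations from below
(Proposition~\ref{prop: structure}). Section~\ref{sec: prob} contains the
upper and lower bounds on the probability of a mixture and completes the
proofs. Section~\ref{sec: remarks} says what is left open. The quoted
coarse-graining results and the proofs of three technical lemmas are in
the appendices.

\section{Model and Results}\label{sec: model}

Let $d\geq2$ and
$\La_n=\{x\in\Z^d:-n/2<x_i\leq n/2,\ i=1,\dots,d\}$. The boundary
$\dL_n=\La_n\setminus\La_{n-2}$ is the union of $2d$ faces and has
$N=N_n\sim2dn^{d-1}$ sites. For $\la\in\R^{\dL_n}$ and
$\si\in\{-1,1\}^{\La_n}$ put
\begin{equation}
  H_n^\la(\si)=-\be\sum_{\{x,y\}\in\cE(\La_n)}(\si_x\si_y-1)
               -\sum_{x\in\dL_n}\la_x\si_x ,
\end{equation}
where $\cE(U)$ is the set of nearest-neighbour edges with both ends in
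$U$. The \emph{Gibbs measure} is $\mu_n^\la=e^{-H_n^\la}/Z_n^\la$. We
view it as a measure on $\{-1,1\}^{\Z^d}$ by fixing the remaining spins
arbitrarily. Weak convergence is metrized by
$\dist(\mu,\nu)=\sum_i2^{-i}|\mu(A_i)-\nu(A_i)|$, where $A_1,A_2,\dots$
are the cylinder events.

We consider two kinds of random boundary conditions, with law $\Pro$ and
expectation $\Exp$.
\begin{itemize}
\item[(F)] \emph{Random fields.} The $\la_x$, $x\in\Z^d$, are i.i.d.\
with an arbitrary symmetric law $\pi\neq\de_0$.
\item[(S)] \emph{Random spins.} The $\eta_y$, $y\in\Z^d$, are independent
fair signs, and in $\La_n$ we take
$\la_x=\be\sum_{y\notin\La_n,\,y\sim x}\eta_y$. Here we put
$\pi=\frac12(\de_\be+\de_{-\be})$.
\end{itemize}
In both cases the fields on $\dL_n$ are independent and symmetric, and
those at sites lying in a single face have law $\pi$. Moreover, the
boundary conditions of the cubes $\La_n$ with $n$ of a given parity are
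independent. Nothing else will be used. We call $\pi$
\emph{exceptional} if its support is a finite subset of $(-\be,\be)$. The
law in (S) is not exceptional.

Let $\be_c=\be_c(d)$ be the critical coupling, so that
$m^*=\mu^+(\si_0)>0$ for $\be>\be_c$, and let
\[
  \cM=\{\al\mu^++(1-\al)\mu^-:0\leq\al\leq1\}.
\]
By \cite{Bo06}, this is the set of all translation-invariant Gibbs
measures.

\begin{thm}\label{thm: main}
Let $d\geq2$ and $\be>\be_c(d)$, and let the boundary condition be of
type {\rm(F)} or {\rm(S)}.
\begin{enumerate}
\item If $d\geq4$, then $\Pro$-a.s.\ the limit points of
$\{\mu_n^\la\}_{n\in\N}$ are exactly $\mu^+$ and $\mu^-$.
\item If $d\in\{2,3\}$ and $\pi$ is not exceptional, then $\Pro$-a.s.\
the limit points of $\{\mu_n^\la\}_{n\in\N}$ are exactly the elements of
$\cM$.
\item More generally, let $k_1<k_2<\cdots$ be deterministic and let
$\frL^\la$ be the set of limit points of $\{\mu_{k_n}^\la\}_{n\in\N}$. If
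\begin{equation}\label{eq: series}
   \sum_nk_n^{-(d-1)/2}<\infty ,
\end{equation}
then $\frL^\la=\{\mu^+,\mu^-\}$ $\Pro$-a.s. If the series diverges, then
$\{\mu^+,\mu^-\}\subsetneq\frL^\la\subset\cM$ $\Pro$-a.s., and
$\frL^\la=\cM$ $\Pro$-a.s.\ whenever $\pi$ is not exceptional.
\end{enumerate}
\end{thm}

The finite-volume estimates behind it are as follows.

\begin{thm}\label{thm: rates}
Under the same assumptions, for every sufficiently small $\ve>0$ there
are $c,C\in(0,\infty)$ such that, for all large $n$,
\begin{gather}
  \Pro\bigl(\dist(\mu_n^\la,\cM)>\ve\bigr)\leq e^{-cn^{d-1}},
  \label{eq: rate1}\\
  cn^{-(d-1)/2}\leq
  \Pro\bigl(\dist(\mu_n^\la,\{\mu^+,\mu^-\})>\ve\bigr)
  \leq Cn^{-(d-1)/2}. \label{eq: rate2}
\end{gather}
\end{thm}

The proof has two parts. In the first, we show that outside a set of
boundary conditions of exponentially small probability, the interior of
$\La_n$ obeys the surface-order large deviation bounds of the
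random-cluster model (Proposition~\ref{prop: comparison}). From this we
deduce that $\mu_n^\la$ is close to $\cM$, and that in a mixed state
\begin{equation}
  f_n(\la)=\mu_n^\la(\si_0)
\end{equation}
is sensitive to most of the boundary fields. In the second part we study
$f_n$ as a monotone function of independent variables.

From now on $d$ and $\be>\be_c$ are fixed, and all constants may depend
on them. Distances in $\Z^d$ refer to the supremum norm, and $B(z,r)$ is
the set of sites within distance $r$ of $z$.

\section{Random-Cluster Representation}\label{sec: rc}

Let $p=1-e^{-2\be}$. We give a spin configuration $\si$ and an edge
configuration $\om\in\{0,1\}^{\cE(\La_n)}$ the Edwards--Sokal weight
\begin{equation}
  W^\la(\si,\om)=e^{\sum_{x\in\dL_n}\la_x\si_x}
  \prod_{e=\{x,y\}}\bigl[(1-p)\mathbf 1_{\om_e=0}
     +p\,\mathbf 1_{\om_e=1}\mathbf 1_{\si_x=\si_y}\bigr].
\end{equation}
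Edges with $\om_e=1$ are \emph{open}. We consider only pairs of positive
weight, so $\si$ is constant on each open cluster. The total weight is
$Z_n^\la$, and $\Q=W^\la/Z_n^\la$ has spin marginal $\mu_n^\la$. We write
$\av{\cdot}$ and $\av{\cdot\,;\cdot}$ for expectation and covariance
under $\Q$.

Let $\phi_U^\xi$ be the random-cluster measure on $\cE(U)$ with
parameters $p$ and $q=2$ and boundary condition $\xi$; see \cite{Gr}. An
\emph{event in $U$} is one determined by $\om$ on $\cE(U)$. For such an
event put $\Phi_U(E)=\max_\xi\phi_U^\xi(E)$. If $U_1,\dots,U_k$ are
disjoint subsets of $U$ and $E_i$ is an event in $U_i$, the domain Markov
property gives
\begin{equation}\label{eq: product}
  \Phi_U(E_1\cap\dots\cap E_k)\leq\prod_{i=1}^k\Phi_{U_i}(E_i).
\end{equation}
For $U\subset\La_{n-2}$, let $\cD(U)$ be the event that all sites of
$\dL_n$ connected to $U$ by open paths have the same spin.

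\begin{lem}\label{lem: basic}
The following hold for every $\la$.
\begin{enumerate}
\item If $E$ is an event in $U\subset\La_{n-2}$, then
$\Q(\cD(U)\cap E)\leq\Phi_U(E)$.
\item Let $\cX$ be a family of sets of edges. Suppose that each pair
$(\si,\om)$ in an event $\cA$ is turned into a pair in $\cA'$ by closing
the edges of some $X\in\cX$. Then
$W^\la(\cA)\leq W^\la(\cA')\sum_{X\in\cX}e^{2\be|X|}$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Given the spins on $\dL_n$, the law of $\om$ is the wired
random-cluster measure conditioned on not connecting boundary sites of
opposite spins. Condition also on the edges outside $\cE(U)$. These data
decide whether $\cD(U)$ occurs. If it does, no choice of the edges in
$\cE(U)$ violates the constraint, so their conditional law is
$\phi_U^\xi$ for some $\xi$.

(2) For fixed $X$, the preimages of a pair have total weight at most
$(1-p)^{-|X|}$ times the weight of that pair.
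\end{proof}

To count families $\cX$, we use that a set of at most $S$ elements has at
most $(eS/t)^t$ subsets of size at most $t$, for real $0<t\leq S$.

Call a site \emph{$\ell$-long} if an open path joins it to a site at
distance at least $\ell$. All sites of a cluster of diameter at least
$2\ell$ are $\ell$-long. Let $r$ be a power of $4$, let $v\geq0$, and let
$\ka$ be the constant of the next lemma. We denote by $\cR(z,r,v)$ the
event that the restriction of $\om$ to $\cE(B(z,r))$ has a cluster $\cC$
such that
\begin{itemize}
\item $|\cC\cap B(z,r/4)|\geq\ka r^d$, and
\item at most $v$ of the $r^{2/3}$-long sites of $B(z,r/2)$ lie outside
$\cC$.
\end{itemize}
The next two lemmas are variants of the estimates of \cite{DP,Pi}. They
are proved in Appendix~\ref{sec: proof coarse}.

\begin{lem}\label{lem: regular}
There are $\ka,c_1\in(0,1)$ and $r_*<\infty$ such that, for $r\geq r_*$
and $0\leq v\leq r^d$,
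\begin{equation}
  \Phi_{B(z,r)}\bigl(\cR(z,r,v)^c\bigr)
  \leq\exp\bigl[-c_1\bigl(v^{(d-1)/d}+r^{1/4}\bigr)\bigr].
\end{equation}
\end{lem}

We shall always have $r\geq r_*$ and $v\leq\de_*r^d$, where
$\de_*=\frac12\ka4^{-d}$. We then call $B(z,r)$ \emph{regular} if
$\cR(z,r,v)$ occurs. Enlarge $r_*$ so that any $\ka(r/4)^d$ sites form a
set of diameter at least $2r^{2/3}$. A set of that many mutually
connected sites in $B(z,r/2)$ consists of more than $v$ sites which are
$r^{2/3}$-long, so it meets $\cC$. In particular $\cC$ is unique, and we
call its spin the \emph{sign} of the cube. For the same reason, two
regular cubes $B(z,r)$ and $B(z',r')$ have the same sign if
\begin{equation}\label{eq: same sign}
  r'\geq r/4\quad\text{and}\quad B(z',r'/4)\subset B(z,r/2).
\end{equation}

We also need blocks of a fixed size $K$. Identify $z\in K\Z^d$ with the
block $Q_z=z+\{0,\dots,K-1\}^d$. Call it \emph{good} if $Q_z$ contains a
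$2K$-long site and all $K$-long sites of $B(z,2K)$ are connected to each
other inside $B(z,4K)$. The common spin of these sites is the \emph{sign}
of the block. Neighbouring good blocks have the same sign.

Let $\sV$ be a cube of $m^d$ points of the lattice $K\Z^d$, with inner
boundary $\partial\sV$. Let $\sG$ be the nearest-neighbour component of
good blocks in $\sV$ with more than $(1-4^{-d})m^d$ points, and put
$\sG=\emptyset$ if there is none. The components of $\sV\setminus\sG$ are
called \emph{holes}. For $\ga\in(0,1)$, let $\cH$ be the event that
\begin{equation}\label{eq: H}
\begin{gathered}
  \sG\neq\emptyset,\qquad
  |\partial\sV\setminus\sG|\leq K^{-2d}m^{d-1},\\
  \text{and every hole has fewer than $\ga m^d$ points.}
\end{gathered}
\end{equation}

\begin{lem}\label{lem: blocks}
There is $K_0\geq2$ such that, for $K\geq K_0$ and $\ga\in(0,1)$, there is
$c_2=c_2(K,\ga)>0$ with $\Phi_U(\cH^c)\leq e^{-c_2m^{d-1}}$ for all large
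$m$ and all finite $U\supset\bigcup_{z\in\sV}B(z,8K)$.
\end{lem}

\section{Non-perturbative Control of the Phases}\label{sec: control}

The following proposition is the only place in this section where the
randomness of $\la$ enters. It is essential that $L$ does not depend on
$n$.

\begin{prop}\label{prop: comparison}
For every $\ve>0$ there are $L\in\N$ and $c>0$ with the following
property. For all large $n$ there is a set $\cT_n$ of boundary fields,
with $\Pro(\cT_n)\geq1-e^{-cN}$, such that
\begin{equation}\label{eq: comparison}
  \Q(E)\leq e^{\ve N}\Phi_{\La_{n-2L}}(E)+e^{-N}
\end{equation}
for all $\la\in\cT_n$ and all events $E$ in $\La_{n-2L}$.
\end{prop}

\begin{proof}
We shall choose, in this order, a small $\de\leq\de_*$, a large power
$r_1\geq r_*$ of $4$, and a large integer $J$. Put $r_j=4^{j-1}r_1$ and
$L=5r_J$, and let $n$ be large in terms of all these. Constants $C$
depend only on $d$ and $\be$. The \emph{depth} of a site is its distance
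from $\dL_n$.

Let $r\in\{r_1,\dots,r_J\}$. Divide each face of $\La_n$, by a regular
grid, into $(d-1)$-dimensional cubes of $(r/4)^{d-1}$ sites. Keep those at
distance more than $2L$ from the other faces, and call them
\emph{tiles}. Their number is $M_r\leq4^{d-1}r^{1-d}N$. The \emph{column}
of a tile consists of the sites reached from it by fewer than $4r$ steps
along the inward normal. The columns cover all but $O(n^{d-2})$ of the
sites outside $U_r=\La_{n-8r}$, and columns of different faces are not
adjacent.

In each column choose a site $z$ of depth $3r$, in the same position for
all columns of a face. Call the column \emph{regular} if
$\cR(z,r,\de r^d)$ occurs, and give it the sign of $B(z,r)$. By
\eqref{eq: same sign}, adjacent regular columns have the same sign.

\emph{Step 1: at some scale most columns are regular.} Let $\cB_r$ be the
event that more than $\de r^{1-d}N$ columns are irregular. Among any $k$
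of the cubes $B(z,r)$, at least $9^{1-d}k$ are pairwise disjoint. Let
$T_r$ be the set of sites with depth in $[2r,4r]$; it contains all these
cubes. By \eqref{eq: product} and Lemma~\ref{lem: regular},
\[
  \Phi_{T_r}(\cB_r)\leq2^{M_r}
  \exp\bigl(-9^{1-d}\de r^{1-d}N\cdot c_1\de r^{d-1}\bigr)
  \leq\exp\bigl(-9^{-d}c_1\de^2N\bigr)
\]
if $r_1$ is large. The sets $T_{r_j}$ are disjoint. Closing the at most
$N$ edges between $\dL_n$ and $\La_{n-2}$ produces $\cD(\La_{n-2})$. Hence
Lemma~\ref{lem: basic} and \eqref{eq: product} give, for every $\la$ and
for $J$ large,
\begin{equation}\label{eq: some scale}
  \Q\Bigl(\bigcap_{j\leq J}\cB_{r_j}\Bigr)
  \leq\exp\bigl(2\be N-9^{-d}c_1\de^2JN\bigr)\leq e^{-N}.
\end{equation}

\emph{Step 2: cutting the boundary layer.} Fix $r$ and
$(\si,\om)\notin\cB_r$. Call a site of a regular column \emph{wrong} if it
is connected to $\dL_n$ and its spin is opposite to the sign of the
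column. A wrong site with depth in $(5r/2,7r/2]$ lies in $B(z,r/2)$, is
$r^{2/3}$-long, and is not in the cluster $\cC$ of that cube. Each regular
column therefore has at most $\de r^d$ such sites. Consequently there is
a depth $\ell\in(5r/2,7r/2]$ at which the total number of wrong sites is
at most $M_r\de r^{d-1}\leq4^{d-1}\de N$. Let $X$ consist of all edges
that
\begin{itemize}
\item contain a site lying neither in $U_r$ nor in a column, or
\item join a site of an irregular column to a site outside that column,
or
\item contain a wrong site of depth $\ell$.
\end{itemize}
Then $X\cap\cE(U_r)=\emptyset$ and $|X|\leq C\de N$. The set $X$ is
determined by the irregular columns, by $\ell$, and by the wrong sites of
depth $\ell$. The family $\cX$ of its possible values thus satisfies
\begin{equation}\label{eq: cost}
  \sum_{X\in\cX}e^{2\be|X|}\leq2^{M_r}\,r\,e^{C\de\log(1/\de)N}.
\end{equation}

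Let $\cS_r$ be the set of the $2^{M_r}$ vectors $s\in\{-1,1\}^{\dL_n}$
that are constant on each tile and equal to $1$ off the tiles. For
$s\in\cS_r$, let $\cA_s$ be the event that
\begin{itemize}
\item[(a)] $\si_x=s_x$ for each $x\in\dL_n$ connected to $U_r$, and
\item[(b)] $s_x=s_y$ whenever $x,y\in\dL_n$ are connected to each other.
\end{itemize}
Take $s$ equal to the sign of the column on the tile of each regular
column, and to $1$ elsewhere. We claim that $\cA_s$ holds after $X$ has
been closed.

Indeed, boundary sites off the tiles are then isolated, and no open path
leaves an irregular column. An open path from a boundary site $x$ of a
regular column stays in regular columns of sign $s_x$ until it enters
$U_r$. If it does enter $U_r$, it has passed through a site of depth
$\ell$. That site was not wrong, since otherwise it would now be
isolated. Hence $\si_x=s_x$, which is (a). We also get (b) for clusters
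that avoid $U_r$, and for the other clusters (b) follows from (a).

\emph{Step 3: reversing spins and fields.} Given a pair in $\cA_s$,
reverse the spins in every cluster that contains a boundary site with
$s_x=-1$, and leave $\om$ unchanged. This map is injective. By (b), it
replaces each boundary spin $\si_x$ by $s_x\si_x$. It therefore carries
$W^\la$ to $W^{s\la}$, where $(s\la)_x=s_x\la_x$. By (a), its image lies
in $\cD(U_r)$. Since $\La_{n-2L}\subset U_r$, Lemma~\ref{lem: basic}(1)
gives
\[
  W^\la(\cA_s\cap E)\leq W^{s\la}(\cD(U_r)\cap E)
  \leq Z_n^{s\la}\,\Phi_{\La_{n-2L}}(E).
\]
Apply Lemma~\ref{lem: basic}(2) with $\cA=E\setminus\cB_r$ and
$\cA'=E\cap\bigcup_{s\in\cS_r}\cA_s$, and sum over the $J$ scales. With
\eqref{eq: some scale} and \eqref{eq: cost} we obtain
\begin{equation}\label{eq: almost}
  \Q(E)\leq e^{-N}+e^{\ve N/2}\,\Phi_{\La_{n-2L}}(E)\,
  \max_{j\leq J}\max_{s\in\cS_{r_j}}\frac{Z_n^{s\la}}{Z_n^\la},
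\end{equation}
because $\sum_j4^{M_{r_j}}r_je^{C\de\log(1/\de)N}\leq e^{\ve N/2}$ for
$\de$ small and $r_1,n$ large.

\emph{Step 4: concentration.} Reversing $\la_x$ together with $\si_x$
changes the Hamiltonian by at most $4d\be$, whatever the size of $\la_x$.
Thus, for every function $F\geq0$ of the spins other than $\si_x$,
\begin{equation}\label{eq: one flip}
  Z_n^{\la^x}\mu_n^{\la^x}(F)\leq e^{4d\be}Z_n^\la\,\mu_n^\la(F).
\end{equation}
Given the moduli $|\la_x|$, it follows that $\log Z_n^\la$ is a function
of $N$ independent fair signs with differences bounded by $4d\be$. Also,
$s\la$ has the same conditional law as $\la$. By the bounded differences
inequality \cite{McD},
\[
  \Pro\bigl(Z_n^{s\la}>e^{\ve N/2}Z_n^\la\bigr)
  \leq2\exp\bigl(-\ve^2N/(128d^2\be^2)\bigr).
\]
There are at most $J\exp(4^{d-1}r_1^{1-d}N)$ vectors $s$ in
\eqref{eq: almost}. For $r_1$ large, a union bound completes the proof.
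\end{proof}

Proposition~\ref{prop: comparison} rules out macroscopic interfaces. It
does not yet prevent a thin tongue of the opposite phase from reaching
the origin, and we exclude this by descending through the scales. Let
$\rho_0$ be the largest power of $4$ not exceeding $n/8$, and put
\[
  \rho_k=4^{-k}\rho_0,\qquad\de_k=4^{-dk}\de_0,\qquad
  \cR_k=\cR(0,\rho_k,\de_k\rho_k^d).
\]
Note that
\begin{equation}\label{eq: no defects}
  \de_k\rho_k^d=\de_0(\rho_k^2/\rho_0)^d<1
  \quad\text{if }\rho_k\leq\sqrt{\rho_0}\text{ and }\de_0<1 .
\end{equation}

\begin{lem}\label{lem: descent}
One can fix $\de_0\in(0,\de_*]$ so that, for all $n$, all $\la$, and all
$k\geq0$ with $\rho_{k+1}\geq r_*$,
\[
  \Q(\cR_k\setminus\cR_{k+1})\leq\rho_k\exp\bigl(-c_1\rho_{k+1}^{1/4}\bigr).
\]
\end{lem}

\begin{proof}
On $\cR_k$, at most $\de_k\rho_k^d$ sites of $B(0,\rho_k/2)$ are connected
to $\dL_n$ and have spin opposite to the sign of $B(0,\rho_k)$. So for some
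integer $\ell\in(\rho_k/4,\rho_k/2]$, at most $t=4\de_k\rho_k^{d-1}$ of them
are at distance exactly $\ell$ from the origin. Close all edges at these
sites. This produces $\cD(B(0,\rho_{k+1}))$ and does not affect
$\cR_{k+1}$. At most $2dt$ edges are closed, and the sites are chosen from
a sphere of at most $C\rho_k^{d-1}$ points. By Lemmas~\ref{lem: basic}
and~\ref{lem: regular}, $\Q(\cR_k\setminus\cR_{k+1})$ is at most
\[
  \rho_k\exp\Bigl[\Bigl(C\de_k\log\frac1{\de_k}
   -16^{1-d}c_1\de_k^{(d-1)/d}\Bigr)\rho_k^{d-1}
   -c_1\rho_{k+1}^{1/4}\Bigr].
\]
If $\de_0$ is small, the inner bracket is negative for all
$\de_k\leq\de_0$.
\end{proof}

Correlations will be carried from a site to its neighbours by the
following observation. Let $c_3=\be e^{-4d\be}$. Since
$\tanh'u\geq e^{-2|u|}$, the function
\begin{equation}\label{eq: propagate}
  \si\mapsto\tanh\Bigl(h+\be\sum_{w\sim x}\si_w\Bigr)
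     -c_3e^{-2|h|}\si_y\quad\text{is increasing}
\end{equation}
for all $h\in\R$ and $y\sim x$. Here the neighbours may be taken in
$\Z^d$ or in $\La_n$. The first term is the conditional expectation of
$\si_x$, given all other spins, when the field at $x$ is $h$.

\begin{prop}\label{prop: structure}
For every $\ve\in(0,1)$ there is $c>0$ such that, for all large $n$, the
following hold with $\Pro$-probability at least $1-e^{-cN}$.
\begin{enumerate}
\item $\dist(\mu_n^\la,\cM)\leq\ve$.
\item If $|f_n(\la)|\leq m^*-\ve$, then
$\av{\si_0;\si_x}\geq ce^{-2|\la_x|}$ for all but at most $\ve N$ sites
$x\in\dL_n$.
\end{enumerate}
\end{prop}

\begin{proof}
Fix $K\geq K_0$ with $K^d\geq48d/\ve^2$, and let $\ga=32^{-d}\ka$. Given
$L$, let $\sV=K\Z^d\cap\La_{n-2L-16K}$. It has $m^d$ points, with
$m\leq n/K$ and $m\sim n/K$. Let $\cH$ be the event \eqref{eq: H}. By
Lemmas~\ref{lem: regular} and~\ref{lem: blocks}, there is $\ve'>0$,
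\emph{independent of $L$}, such that
\[
  \Phi_{\La_{n-2L}}\bigl((\cH\cap\cR_0)^c\bigr)\leq e^{-2\ve'N}
\]
once $n$ is large in terms of $K$ and $L$. Take $L$ and $\cT_n$ from
Proposition~\ref{prop: comparison} applied with $\ve'$. In the rest of
the proof $\la\in\cT_n$, and $o(1)$ refers to $n\to\infty$, uniformly in
such $\la$. We have $\Q(\cH\cap\cR_0)=1-o(1)$.

Let $\ze\in\{-1,1\}$ be the majority sign among the good blocks of
$\partial\sV$, with $\ze=1$ in case of a tie. It depends only on spins and
edges within a bounded distance of $\dL_n$. On $\cH$ it is the sign of the
blocks of $\sG$. On $\cH\cap\cR_0$ it is also the sign of $B(0,\rho_0)$.
Indeed, the cluster $\cC$ of that cube has at least $\ka(n/32)^d$ sites,
all $K$-long. It meets a connected set of at least $\ga m^d$ blocks, which
cannot be contained in a hole.

\emph{Step 1: the phase at the origin is $\ze$.} We show that
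\begin{equation}\label{eq: origin}
  \av{\si_0\ze}\geq m^*-o(1).
\end{equation}
For a power $\rho$ of $4$ with $r_*\leq\rho\leq\sqrt{\rho_0}$, let
$\cG_\rho=\cH\cap\bigcap_{k:\rho_k\geq\rho}\cR_k$. By
Lemma~\ref{lem: descent}, $\Q(\cG_\rho^c)\leq\vartheta(\rho)+o(1)$
uniformly in $\rho$, where $\vartheta$ is a fixed function tending to $0$
at infinity. On $\cG_\rho$ all the cubes involved have sign $\ze$, by
\eqref{eq: same sign}. By \eqref{eq: no defects}, every $\rho^{2/3}$-long
site of $B(0,\rho/2)$ then has spin $\ze$. In particular,
$\cG_\rho\subset\cD(B(0,\rho/2))$.

Fix $\rho$, and let $\cL$ be the event that the origin is
$\rho^{2/3}$-long. On $\cL^c$, reversing the cluster of the origin changes
neither the weight nor $\ze$. Therefore
\[
  \av{\si_0\ze}=\av{\si_0\ze\mathbf 1_\cL}
  \geq\Q(\cL)-2\vartheta(\rho)-o(1).
\]
Let $\rho'$ be the largest power of $4$ not exceeding $\sqrt{\rho_0}$, so
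that $\rho'\to\infty$. By Lemma~\ref{lem: basic}(1) and
Proposition~\ref{prop: FK}(1),
\[
  \Q(\cL^c)\leq\Q(\cG_{\rho'}^c)+\Phi_{B(0,\rho'/2)}(\cL^c)
  \leq1-m^*+o(1).
\]
As $\rho$ can be taken arbitrarily large, \eqref{eq: origin} follows.

\emph{Step 2: proof of (1).} Let $B=B(0,n/4)$, and let $\mu_B^\si$ be the
Ising measure in $B$ with the spins outside $B$ fixed to $\si$. Put
\begin{equation}\label{eq: g}
  g(\si)=\mu_B^\si(\si_0),\qquad m_n=\mu_B^+(\si_0),
\end{equation}
so that $|g|\leq m_n$ and $m_n\to m^*$. Under $\Q$, given the spins
outside $B$ and the edges of $\cE(\La_n\setminus B)$, the spins have law
$\mu_B^\si$. Hence $\av{g\ze}=\av{\si_0\ze}$, and \eqref{eq: origin} gives
\begin{equation}\label{eq: g close}
  \av{|g-m_n\ze|}=m_n-\av{g\ze}=o(1).
\end{equation}

The only Gibbs measure $\nu$ with $\nu(\si_0)=m^*$ is $\mu^+$. Indeed,
$\mu^+$ dominates $\nu$, so the DLR equations and \eqref{eq: propagate}
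give
\[
  \mu^+(\si_x)-\nu(\si_x)\geq c_3\bigl(\mu^+(\si_y)-\nu(\si_y)\bigr)\geq0,
  \qquad y\sim x .
\]
Thus all magnetizations agree, and a monotone coupling shows that
$\nu=\mu^+$. By compactness, $\mu_B^\si$ is close to $\mu^\pm$ whenever $n$
is large and $g(\si)$ is close to $\pm m^*$. So \eqref{eq: g close} implies
$\av{\dist(\mu_B^\si,\mu^\ze)}=o(1)$. Since $\mu_n^\la=\av{\mu_B^\si}$ and
$\av{\mu^\ze}\in\cM$, this proves (1).

\emph{Step 3: proof of (2).} By \eqref{eq: g close},
$f_n(\la)=m^*\av\ze+o(1)$ and, uniformly in $y\in\La_n\setminus B$,
\begin{equation}\label{eq: cov}
  \av{\si_0;\si_y}=\av{g;\si_y}=m^*\av{\ze;\si_y}+o(1).
\end{equation}
Suppose that $|f_n(\la)|\leq m^*-\ve$. As $m^*<1$, we have
$1-|\av\ze|\geq\ve$ for large $n$.

Let $z\in\partial\sV$ and $y\in Q_z$. If $y$ is not $K$-long, its cluster
avoids $\dL_n$ and contains no $2K$-long site. Reversing this cluster
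changes neither the weight nor the sign of any good block. Hence
\[
  \sum_{y\in Q_z}\av{\ze;\si_y}
  =\Bigl\langle(\ze-\av\ze)\sum_{y\in Q_z}\si_y
     \mathbf 1_{\{y\text{ is $K$-long}\}}\Bigr\rangle .
\]
On $\cH\cap\{z\in\sG\}$ the inner sum is a positive integer multiple of
$\ze$, so the variable being averaged is at least $\ve$. It is always at
least $-2K^d$. With $q_z=1-\Q(\cH\cap\{z\in\sG\})$ we get
\[
  \sum_{y\in Q_z}\av{\ze;\si_y}\geq\ve-3K^dq_z .
\]
By \eqref{eq: H}, $\sum_{z\in\partial\sV}q_z\leq2K^{-2d}m^{d-1}$ for large
$n$. Discard the blocks with $q_z>\ve/(6K^d)$; there are at most
$12K^{-d}m^{d-1}/\ve$ of them. By \eqref{eq: cov}, each remaining block of
$\partial\sV$ contains a site $y$ with
\begin{equation}\label{eq: deep cov}
  \av{\si_0;\si_y}\geq m^*\ve/(3K^d).
\end{equation}

For all but $O(n^{d-2})$ sites $x\in\dL_n$, the inward normal at $x$
reaches a block of $\partial\sV$ within $L+9K$ steps. Assign $x$ to the
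first such block. A block receives at most $2dK^{d-1}$ sites, so at most
$24dn^{d-1}/(\ve K^d)\leq\ve N/2$ sites are assigned to discarded blocks.
Every other assigned $x$ is joined to a site $y$ satisfying
\eqref{eq: deep cov} by a lattice path $x=x_0,x_1,\dots,x_l=y$, with
$l\leq L+(9+d)K$ and $x_1,\dots,x_l\in\La_{n-2}\setminus\{0\}$. Replace
$\si_{x_i}$ by its conditional expectation given the other spins. By
\eqref{eq: propagate} and the FKG inequality,
\[
  \av{\si_0;\si_{x}}\geq c_3e^{-2|\la_x|}\av{\si_0;\si_{x_1}},\qquad
  \av{\si_0;\si_{x_i}}\geq c_3\av{\si_0;\si_{x_{i+1}}}\quad(1\leq i<l).
\]
Since $l$ is bounded independently of $n$, this proves (2).
\end{proof}

\section{Probabilistic Analysis}\label{sec: prob}

By Proposition~\ref{prop: structure}(1), it remains to find the limit
points of the numbers $f_n(\la)$. The function $f_n$ is odd, and
\begin{equation}\label{eq: derivative}
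  \frac{\partial f_n}{\partial\la_x}=\av{\si_0;\si_x}\in[0,1].
\end{equation}
As a function of $\la_x$ alone, this covariance has the form
$A/\cosh^2(\la_x+A')$. Therefore
\begin{equation}\label{eq: harnack}
  \text{changing $\la_x$ by $t$ changes it by a factor of at most }e^{2|t|}.
\end{equation}

We shall twice use the following consequence of Hoeffding's inequality.
Suppose that to each of at least $N/2$ boundary sites $x$ we attach an
event which depends on the fields in $B(x,R)$ and has probability at
least $q$, where $R\geq0$ and $q>0$ are fixed. Then there are $\al,c>0$
such that, for large $n$, at least $2\al N$ of these events occur with
probability at least $1-e^{-cN}$. To see this, keep a positive fraction
of the sites at mutual distances larger than $2R$.

\begin{lem}\label{lem: upper}
For every $\ve>0$ there is $C<\infty$ such that
$\Pro(|f_n|\leq m^*-\ve)\leq CN^{-1/2}$ for all large $n$.
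\end{lem}

\begin{proof}
Choose $0<a<b$ with $\pi([a,b])>0$. Outside an event of probability
$e^{-cN}$, at least $2\al N$ sites have $\la_x\in[a,b]$, and
Proposition~\ref{prop: structure} holds with $\min\{\ve,\al\}$ in place of
$\ve$. If moreover $|f_n(\la)|\leq m^*-\ve$, then \eqref{eq: derivative}
and \eqref{eq: harnack} show that at least $\al N$ sites satisfy
$f_n(\la)-f_n(\la^x)\geq c'$, with $c'>0$ independent of $n$. Since $f_n$ is
increasing and the fields are independent and symmetric,
\eqref{eq: toy} holds for $f_n$. Thus
\[
  c'\al N\bigl[\Pro(|f_n|\leq m^*-\ve)-e^{-cN}\bigr]\leq2\sqrt N .
  \qedhere
\]
\end{proof}

\begin{lem}\label{lem: lower}
Let $\ve_0=\frac12e^{-8d\be}m^*$. There is $c>0$ such that
$\Pro(-m^*+\ve_0\leq f_n\leq0)\geq cN^{-1/2}$ for all large $n$.
\end{lem}

\begin{proof}
Apply \eqref{eq: one flip} to $F=1$ and to $F=g+m_n\geq0$, with $g$ and
$m_n$ from \eqref{eq: g}. This gives
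\[
  f_n(\la^x)+m_n\leq e^{8d\be}\bigl(f_n(\la)+m_n\bigr).
\]
For large $n$, it follows that $f_n(\la)\geq-m^*+\ve_0$ whenever
$f_n(\la^x)>0$ for some $x$.

Write each $\la_x$ as $|\la_x|$ times an independent fair sign, and
condition on the moduli. As $f_n$ is odd, the set
$A=\{f_n\leq0\}\subset\{-1,1\}^N$ has density at least $1/2$. If its
density exceeds $3/4$, then $\{f_n=0\}$ has density at least $1/2$, which
suffices. Otherwise we use Harper's vertex-isoperimetric inequality
\cite{Ha}: a subset of $\{-1,1\}^N$ with density in $[1/2,3/4]$ has at
least $c2^NN^{-1/2}$ points with a neighbour outside it, for an absolute
constant $c>0$. At all such points of $A$ we have
$-m^*+\ve_0\leq f_n\leq0$.
\end{proof}

To reach a prescribed mixture we need many ways of changing $f_n$ by a
small amount. When the fields take only the values $\pm\be$, these are
supplied by complete wetting. A large patch of plus boundary spins is
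covered by a layer of the plus phase, which hides the centre of the patch
from the bulk. The precise statement is proved in
Appendix~\ref{sec: wetting}.

\begin{lem}\label{lem: wetting}
For every $\ve>0$ there is $R\in\N$ such that the following holds for all
large $n$. If $x\in\dL_n$ is at distance more than $R$ from all faces but
one, and $\la_y\geq\be$ for all $y\in\dL_n\cap B(x,R)$, then
$\av{\si_0;\si_x}\leq\ve$.
\end{lem}

\begin{lem}\label{lem: local}
Let $\pi$ be non-exceptional and $-m^*<a<b<m^*$. There is $c>0$ such that
$\Pro(a<f_n<b)\geq cN^{-1/2}$ for all large $n$.
\end{lem}

\begin{proof}
By symmetry we may assume that $b>0$. We first choose an integer
$R\geq0$ and disjoint compact intervals $I_1,I_2$ of positive
$\pi$-measure, with $I_1$ to the left of $I_2$. Call $x\in\dL_n$
\emph{tunable} if it is at distance more than $R$ from all faces but one,
$\la_x\in I_1$, and $\la_y\geq\be$ for all other $y\in\dL_n\cap B(x,R)$. We
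require that, at a tunable site, replacing $\la_x$ by any value in $I_2$
increases $f_n$ by less than $b-a$.

If $\pi([\be,\infty))>0$, take $I_2=[\be,T]$ of positive measure and
$I_1=-I_2$. By Lemma~\ref{lem: wetting} and \eqref{eq: harnack}, the
increase is at most $2Te^{4T}\ve$, where $\ve$ can be made arbitrarily
small by the choice of $R$. If $\pi([\be,\infty))=0$, the support of $\pi$
is bounded and, as $\pi$ is not exceptional, infinite. We can then choose
$I_1\cup I_2$ of diameter less than $b-a$ and take $R=0$. The requirement
follows from \eqref{eq: derivative}.

In both cases, outside an event of probability $e^{-cN}$, there are at
least $2\al N$ tunable sites and Proposition~\ref{prop: structure} holds
with $\ve=\min\{\al,\ve_0,m^*-a\}$. Suppose that in addition
$-m^*+\ve_0\leq f_n(\la)\leq a$. By \eqref{eq: harnack}, there is $\de>0$,
independent of $n$ and $\la$, such that at least $\al N$ tunable sites are
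\emph{useful}. By this we mean that replacing $\la_x$ by any value in
$I_2$ increases $f_n$ by an amount in $[\de,b-a)$.

Put $G(u)=\Pro(u\leq f_n<b)$, and let $-m^*+\ve_0\leq u\leq a$. Replacing
$\la_x$ by an independent copy preserves $\Pro$. Hence, for each $x$,
\[
  G(u+\de)\geq\pi(I_2)\,\Pro(u\leq f_n\leq a,\ x\text{ is useful}).
\]
Averaging over $x\in\dL_n$ gives
$G(u+\de)\geq\al\pi(I_2)[\Pro(u\leq f_n\leq a)-e^{-cN}]$, and so
\[
  G(u)\leq\Pro(a<f_n<b)+\frac{G(u+\de)}{\al\pi(I_2)}+e^{-cN}.
\]
For $u>a$ we have $G(u)\leq\Pro(a<f_n<b)$. After at most $1+2/\de$
iterations we obtain
\[
  G(-m^*+\ve_0)\leq C\,\Pro(a<f_n<b)+Ce^{-cN}.
\]
Since $b>0$, Lemma~\ref{lem: lower} bounds the left-hand side from below
by a constant times $N^{-1/2}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: rates}]
The bound \eqref{eq: rate1} is Proposition~\ref{prop: structure}(1). The
map $\mu\mapsto\mu(\si_0)$ is continuous and takes $\cM$ bijectively onto
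$[-m^*,m^*]$. By compactness there is $\ve'>0$ such that
$\dist(\mu,\cM)\leq\ve'$ and $|\mu(\si_0)|>m^*-\ve'$ together imply
$\dist(\mu,\{\mu^+,\mu^-\})\leq\ve$. The upper bound in \eqref{eq: rate2}
thus follows from \eqref{eq: rate1} and Lemma~\ref{lem: upper}. If $\ve$ is
small, then $|\mu(\si_0)|\leq m^*-\ve_0$ implies
$\dist(\mu,\{\mu^+,\mu^-\})>\ve$, and Lemma~\ref{lem: lower} gives the lower
bound.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: main}]
Parts (1) and (2) are the case $k_n=n$ of part (3). By \eqref{eq: rate1}
and the first Borel--Cantelli lemma, $\frL^\la\subset\cM$ a.s. On this
event, compactness shows that $\mu\in\cM$ belongs to $\frL^\la$ if and only
if $\mu(\si_0)$ is a limit point of $\{f_{k_n}\}$.

The variables $f_k$ with $k$ of a given parity are independent, and a
divergent series of positive terms diverges along one of the two
parities. By the two Borel--Cantelli lemmas, the sequence $\{f_{k_n}\}$
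therefore visits a Borel set $I$ infinitely often a.s.\ if
$\sum_n\Pro(f_{k_n}\in I)=\infty$, and finitely often a.s.\ otherwise.

By symmetry and Lemma~\ref{lem: upper},
\begin{equation}\label{eq: half}
  \lim_{n\to\infty}\Pro(\pm f_n>m^*-\ve)=\tfrac12,\qquad0<\ve<m^* .
\end{equation}
Hence $\mu^\pm\in\frL^\la$ a.s. Under \eqref{eq: series},
Lemma~\ref{lem: upper} with $\ve=1/j$, $j\in\N$, excludes limit points in
$(-m^*,m^*)$. If the series diverges, Lemma~\ref{lem: lower} produces a
limit point in $[-m^*+\ve_0,0]$. If in addition $\pi$ is not exceptional,
Lemma~\ref{lem: local}, applied to all rational $a<b$ in $(-m^*,m^*)$,
shows that every point of $[-m^*,m^*]$ is a limit point.
\end{proof}

\begin{cor}\label{cor: metastate}
Under the assumptions of Theorem~\ref{thm: main}, the empirical
metastates $\frac1n\sum_{k\leq n}\de_{\mu_k^\la}$ converge weakly to
$\frac12(\de_{\mu^+}+\de_{\mu^-})$ $\Pro$-a.s.
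\end{cor}

\begin{proof}
By \eqref{eq: rate1} and \eqref{eq: half}, the probability that $\mu_k^\la$
lies in a given small ball around $\mu^+$ tends to $1/2$, and likewise for
$\mu^-$. Apply the strong law of large numbers separately to even and odd
$k$, for balls of rational radius.
\end{proof}

\section{Concluding Remarks}\label{sec: remarks}

In dimensions $2$ and $3$, mixtures are thus null-recurrent: they appear
as limit points, but carry no weight in the metastate. In particular, the
restriction to sparse sequences in \cite{EMN,ENS} cannot be removed, and
\eqref{eq: series} is its exact form.

One case is left incomplete. Suppose that $\pi$ is exceptional, for
instance $\la_x=\pm h$ with $0<h<\be$, and that \eqref{eq: series} fails.
We have shown that proper mixtures occur and that nothing outside $\cM$
does, but not that every mixture occurs. For these laws, the conjecture
to that effect in \cite[Section~6]{EMN} remains open. A weak field need
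not wet the wall, so the small changes used in Lemma~\ref{lem: local}
would have to come from the interaction between distant boundary fields.

The symmetry of $\pi$ enters Proposition~\ref{prop: comparison} through
the equality in law of $\la$ and $s\la$. For an asymmetric law one would
first have to tune the wall free energies of the two phases to be equal,
and our argument does not cover that situation.

\appendix

\section{Coarse graining}\label{sec: inputs}

We collect the published results on which Section~\ref{sec: rc} relies.

\begin{prop}\label{prop: FK}
Let $d\geq2$ and $\be>\be_c$.
\begin{enumerate}
\item As $r\to\infty$, the measures $\phi_{B(0,r)}^\xi$ converge on local
events, uniformly in $\xi$, to a single measure $\phi$, and
$\phi(0\leftrightarrow\infty)=m^*$.
\item Let $\mathcal U(y,k)$ be the event that the restriction of $\om$ to
$B(y,k)$ has a cluster which touches all $2d$ faces and contains every
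open path in $B(y,k)$ of diameter at least $k$. There is $c>0$ such that
$\Phi_{B(y,2k)}(\mathcal U(y,k)^c)\leq e^{-ck}$ for all large $k$.
\end{enumerate}
\end{prop}

Part (1) is Bodineau's theorem \cite{Bo06} that the free and wired
measures coincide, combined with monotonicity in $\xi$ and the
Edwards--Sokal coupling. For $d\geq3$, part (2) is Pisztora's estimate
\cite[Theorem~3.1]{Pi}, which holds for all $\be>\be_c$ by \cite{Bo05}; see
also \cite[Section~3.1]{DGR}. For $d=2$, the failure of $\mathcal U(y,k)$
forces a dual open path with diameter of order $k$. The dual model is
subcritical, and its connection probabilities decay exponentially even
under wired boundary conditions \cite{DRT}.

A subset of $\Z^d$ is \emph{$*$-connected} if it is connected when points
at supremum distance $1$ are declared adjacent.

\begin{prop}\label{prop: perc}
Let $d\geq2$ and $\sV=\{1,\dots,m\}^d$.
\begin{enumerate}
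\item {\rm\cite{LSS}} For all $k$ and $p_0<1$ there is $\theta>0$ with the
following property. If each site is bad with conditional probability at
most $\theta$, given the states of the sites at distance more than $k$,
then the good sites dominate Bernoulli site percolation of density $p_0$.
\item {\rm\cite{DP}} For every $\de>0$ there are $p_0<1$ and $c>0$ such
that, for large $m$, Bernoulli site percolation of density $p_0$ on $\sV$
has a cluster of more than $(1-\de)m^d$ sites with probability at least
$1-e^{-cm^{d-1}}$.
\item Let $G\subset\sV$ be non-empty and connected, let $H$ be a component
of $\sV\setminus G$, and let $\Ga(H)$ be the set of sites of $H$ adjacent
to $G$. Then $\Ga(H)$ is $*$-connected {\rm\cite{DP,Ti}}. If
$|H|\leq m^d/2$, then $|\Ga(H)|\geq c_0|H|^{(d-1)/d}$ with $c_0=c_0(d)>0$
{\rm\cite{BL}}.
\end{enumerate}
\end{prop}

\section{Proof of Lemmas~\ref{lem: regular} and~\ref{lem: blocks}}
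\label{sec: proof coarse}

We start with estimates common to both lemmas. Let
$k=\lfloor K/10\rfloor$, and suppose that $\mathcal U(y,k)$ occurs for all
$y\in B(z,3K)$. The crossing clusters of two such cubes with neighbouring
centres share a path, so all these clusters are connected inside
$B(z,4K)$. A $K$-long site $y\in B(z,2K)$ belongs to the crossing cluster
of $B(y,k)$. A cube $B(y,k)\subset Q_z$ provides a $2K$-long site of $Q_z$.
So $z$ is good, and Proposition~\ref{prop: FK}(2) gives
$\Phi_{B(z,8K)}(z\text{ is bad})\leq e^{-cK}$ for large $K$.

From now on, probabilities refer to any $\phi_U^\xi$ with
$U\supset\bigcup_{z\in\sV}B(z,8K)$, and $K\geq K_0$ with $K_0$ large. The
last bound holds conditionally on all blocks at distance more than $12K$
from $z$. By Proposition~\ref{prop: perc}(1) and (2),
\begin{equation}\label{eq: giant}
  \phi_U^\xi(\sG=\emptyset)\leq e^{-cm^{d-1}}.
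\end{equation}
Any $\Ga\subset\sV$ contains at least $17^{-d}|\Ga|$ points with disjoint
cubes $B(z,8K)$. By \eqref{eq: product}, all blocks of $\Ga$ are bad with
probability at most $\theta_K^{|\Ga|}$, where $\theta_K=\exp(-17^{-d}cK)$.

Given a class $\mathcal F$ of $*$-connected subsets of $\sV$, let
$Y(\mathcal F)$ be the largest total size of a disjoint family of members
of $\mathcal F$ consisting of bad blocks. Summing over all disjoint
families gives
\[
  \phi_U^\xi\bigl(e^{Y(\mathcal F)}\bigr)
  \leq\prod_{\Ga\in\mathcal F}\bigl(1+(e\theta_K)^{|\Ga|}\bigr)
  \leq\exp\sum_{\Ga\in\mathcal F}(e\theta_K)^{|\Ga|}.
\]
Let $Y_1$ correspond to the $*$-connected sets with at least $c_0m^{1/4}$
points. Let $Y_2$ correspond to these together with all $*$-connected sets
meeting $\partial\sV$. At most $C^j$ $*$-connected sets of size $j$ contain
a given point. Hence, for large $m$,
\begin{equation}\label{eq: moments}
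  \phi_U^\xi(e^{Y_1})\leq e,\qquad
  \phi_U^\xi(e^{Y_2})\leq\exp\bigl(1+C\theta_Km^{d-1}\bigr),
\end{equation}
with $C=C(d)$.

Suppose that $\sG\neq\emptyset$. Every hole $H$ then has at most $m^d/2$
points, and the sets $\Ga(H)$ are disjoint, $*$-connected and bad. Call
$H$ \emph{large} if $|H|\geq\sqrt m$; then $|\Ga(H)|\geq c_0m^{1/4}$. By
Proposition~\ref{prop: perc}(3) and subadditivity,
\begin{equation}\label{eq: large holes}
  Y_1\geq c_0\Bigl(\sum_{H\text{ large}}|H|\Bigr)^{(d-1)/d}.
\end{equation}

\begin{proof}[Proof of Lemma~\ref{lem: regular}]
We may assume that the cube is centred at the origin. Take $K=K_0$ and
$\sV=K\Z^d\cap B(0,3r/4)$, with $r$ large. Suppose that
$\sG\neq\emptyset$. The $K$-long sites in the blocks of $\sG$ belong to a
single cluster $\cC$ of the configuration in $B(0,r)$. The cube $B(0,r/4)$
contains $(3^{-d}-o(1))m^d$ blocks, and fewer than $4^{-d}m^d$ of them are
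outside $\sG$. Thus $|\cC\cap B(0,r/4)|\geq\ka r^d$ for a constant
$\ka>0$.

Let $y\in B(0,r/2)\setminus\cC$ be $r^{2/3}$-long, and take an open path
from $y$ stopped when it first reaches distance $r^{2/3}$ or more. All
its sites are $K$-long and none is in $\cC$, so it avoids the blocks of
$\sG$. It visits a connected set of at least $r^{2/3}/K\geq\sqrt m$ blocks
of $\sV$. Hence the block of $y$ lies in a large hole.

If $\cR(0,r,v)$ fails, there are more than $v$ such sites $y$. The large
holes then have total size at least $\max\{vK^{-d},\sqrt m\}$, and
\eqref{eq: large holes} gives $Y_1\geq c(v^{(d-1)/d}+r^{1/4})$. Since
$v\leq r^d$, the lemma follows from \eqref{eq: giant}, \eqref{eq: moments}
and Markov's inequality.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem: blocks}]
By \eqref{eq: giant}, \eqref{eq: moments} and \eqref{eq: large holes}, the
probability that $\sG=\emptyset$ or that some hole has at least $\ga m^d$
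points is at most $e^{-c(\ga)m^{d-1}}$ for large $m$.

Suppose that $\sG\neq\emptyset$, let $H$ be a hole, and fix a face of
$\sV$. Consider the lines perpendicular to this face through its points
in $H$. At most $|H|/m\leq|H|^{(d-1)/d}$ of them are contained in $H$, and
each of the others meets $\Ga(H)$. Therefore
$|H\cap\partial\sV|\leq C'|\Ga(H)|$ with $C'=2d(1+1/c_0)$. If $H$ meets
$\partial\sV$ and $\Ga(H)$ does not, then $H$ contains the connected set
$\partial\sV$ and is large. It follows that
$|\partial\sV\setminus\sG|\leq C'Y_2$. By \eqref{eq: moments},
\[
  \phi_U^\xi\bigl(C'Y_2>K^{-2d}m^{d-1}\bigr)
  \leq\exp\bigl[1-(K^{-2d}/C'-C\theta_K)\,m^{d-1}\bigr].
\]
As $\theta_K$ decays exponentially, $K^{-2d}/C'-C\theta_K>0$ for all
$K\geq K_0$ if $K_0$ is large.
\end{proof}

\section{Proof of Lemma~\ref{lem: wetting}}\label{sec: wetting}

The lemma amounts to uniqueness of the half-space state next to a plus
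wall. This belongs to the theory of wetting of Fr\"ohlich and Pfister
\cite{FP}, whose framework we follow. We include a proof because the
borderline value $\be$ of the field is the one we need.

We use Lebowitz's inequality \cite{Le} in the following form. If two
Ising ferromagnets on the same finite graph have the same couplings, and
their fields satisfy $h_w\geq|h'_w|$ at every site, then\footnote{This also
follows from the four-replica argument of \cite{EM}. Give $\si^1,\si^3$
the field $h$ and $\si^2,\si^4$ the field $h'$. In the variables
$\si^1+\si^2+\si^3+\si^4$, $\si^1-\si^2+\si^3-\si^4$,
$u=\si^1+\si^2-\si^3-\si^4$ and $v=-\si^1+\si^2+\si^3-\si^4$, all couplings,
fields and single-site moments are non-negative. Hence $u_xv_y$ has
non-negative expectation, which is \eqref{eq: Lebowitz}.}
\begin{equation}\label{eq: Lebowitz}
  \av{\si_x;\si_y}_h\leq\av{\si_x;\si_y}_{h'} .
\end{equation}

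Let $V_{R,M}=\{0,\dots,M\}\times\{-R,\dots,R\}^{d-1}$. Its bottom layer
$\{x_1=0\}$ has $A=(2R+1)^{d-1}$ sites. Consider the Ising model in
$V_{R,M}$ with fields $h=(h_x)$ on the bottom layer, no interaction with
$\{x_1<0\}$, and all other outside spins fixed to $+1$, or all to $-1$.
Give each edge the weight $e^{\be\si_x\si_y}$, and write $Z_M^\pm(h)$ and
$\av\cdot_{M,h}^\pm$ for the partition functions and expectations. A
number in place of $h$ denotes a constant field.

For $x$ in the bottom layer, put
$\De_{R,M}(x;h)=\av{\si_x}^+_{M,h}-\av{\si_x}^-_{M,h}$. By the FKG
inequality, it is non-negative and does not increase when the box is
enlarged. By \eqref{eq: Lebowitz}, it is non-increasing in each $h_y$ as
long as $h\geq0$. Let $\De=\lim_{R\to\infty}\De_{R,R}(0;\be)$. By these
monotonicity properties and translation invariance,
\begin{equation}\label{eq: Delta}
  \De_{R,M}(x;h)\geq\De\quad\text{for all $R$, $M$, $x$ and all constant }
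  h\in[0,\be].
\end{equation}

In the setting of the lemma, $\La_n\cap B(x,R)$ is a copy of $V_{R,R}$ not
containing the origin. The conditional expectation of $\si_x$, given the
spins outside it, varies in an interval of length at most
$\De_{R,R}(0;\be)$. Hence $\av{\si_0;\si_x}\leq\De_{R,R}(0;\be)$, and it
suffices to prove that $\De=0$.

Put $F_M(h)=\log[Z_M^+(h)/Z_M^-(h)]$. Its derivative in $h_x$ is
$\De_{R,M}(x;h)$, so it is increasing, and $F_M(0)=0$. Let
$q=(1+e^{4d\be})^{-1}$. Let $P_q$, with expectation $E_q$, be the product
law on $\eta\in\{-1,1\}^A$ under which each $\eta_x$ equals $-1$ with
probability $q$.

First, sum over the spins $\eta$ in the bottom layer of $V_{R,M+1}$. This
gives $Z_{M+1}^\pm(\be)=\sum_\eta w^\pm(\eta)Z_M^\pm(\be\eta)$. The weights
$w^\pm$ differ only through the rim of the layer, so
$|\log(w^+/w^-)|\leq CR^{d-2}$. Therefore
\[
  e^{-F_{M+1}(\be)}\geq e^{-CR^{d-2}}
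  \bigl\langle e^{-F_M(\be\eta)}\bigr\rangle^+_{M+1,\be}.
\]
Under this measure each $\eta_x$ equals $-1$ with conditional probability
at least $q$, given the others. So the law of $\eta$ is dominated by
$P_q$, and Jensen's inequality yields
\begin{equation}\label{eq: Jensen1}
  F_{M+1}(\be)\leq E_qF_M(\be\eta)+CR^{d-2}.
\end{equation}

Second, let $0<h_0<\be$ and $a_{\pm1}=\sinh(\be\pm h_0)/\sinh2\be$. Then
$e^{h_0\si}=a_1e^{\be\si}+a_{-1}e^{-\be\si}$ for $\si=\pm1$, so that
$Z_M^\pm(h_0)=\sum_\eta Z_M^\pm(\be\eta)\prod_xa_{\eta_x}$. Thus
$e^{F_M(h_0)}$ is the expectation of $e^{F_M(\be\eta)}$ under the law
proportional to $Z_M^-(\be\eta)\prod_xa_{\eta_x}$. Under this law each
$\eta_x$ equals $-1$ with conditional probability at most
$e^{2\be}a_{-1}/a_1$. Fix $h_0$, depending only on $d$ and $\be$, so close to
$\be$ that this is at most $q$. The law then dominates $P_q$, and Jensen's
inequality yields
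\begin{equation}\label{eq: Jensen2}
  F_M(h_0)\geq E_qF_M(\be\eta).
\end{equation}

Combining \eqref{eq: Delta}, \eqref{eq: Jensen1} and \eqref{eq: Jensen2}, we
get, for all $M$,
\[
  F_{M+1}(\be)\leq F_M(h_0)+CR^{d-2}
  \leq F_M(\be)-(\be-h_0)A\De+CR^{d-2}.
\]
If $\De>0$, fix $R$ so large that $(\be-h_0)A\De>CR^{d-2}$. Then
$F_M(\be)\to-\infty$ as $M\to\infty$, which contradicts
$F_M(\be)\geq F_M(0)=0$. Hence $\De=0$. \qed

\begin{thebibliography}{99}

\bibitem{Bo99}
T.~Bodineau. The Wulff construction in three and more dimensions.
\emph{Commun. Math. Phys.}, 207:197--229, 1999.

\bibitem{Bo05}
T.~Bodineau. Slab percolation for the Ising model.
\emph{Probab. Theory Relat. Fields}, 132:83--118, 2005.

\bibitem{Bo06}
T.~Bodineau. Translation invariant Gibbs states for the Ising model.
\emph{Probab. Theory Relat. Fields}, 135:153--168, 2006.

\bibitem{BL}
B.~Bollob\'as and I.~Leader. Edge-isoperimetric inequalities in the grid.
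\emph{Combinatorica}, 11:299--314, 1991.

\bibitem{CP}
R.~Cerf and \'A.~Pisztora. On the Wulff crystal in the Ising model.
\emph{Ann. Probab.}, 28:947--1017, 2000.

\bibitem{DP}
J.-D.~Deuschel and \'A.~Pisztora. Surface order large deviations for
high-density percolation.
\emph{Probab. Theory Relat. Fields}, 104:467--482, 1996.

\bibitem{DLX}
J.~Ding, Y.~Liu, and A.~Xia. Long range order for three-dimensional random
field Ising model throughout the entire low temperature regime.
arXiv:2209.13998.

\bibitem{DZ}
J.~Ding and Z.~Zhuang. Long range order for random field Ising and Potts
models. arXiv:2110.04531.

\bibitem{DGR}
H.~Duminil-Copin, S.~Goswami, and A.~Raoufi. Exponential decay of
truncated correlations for the Ising model in any dimension for all but
the critical temperature. \emph{Commun. Math. Phys.}, 374:891--921, 2020.

\bibitem{DRT}
H.~Duminil-Copin, A.~Raoufi, and V.~Tassion. Sharp phase transition for
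the random-cluster and Potts models via decision trees.
\emph{Ann. of Math.}, 189:75--99, 2019.

\bibitem{EM}
R.~S.~Ellis and J.~L.~Monroe. A simple proof of the GHS and further
inequalities. \emph{Commun. Math. Phys.}, 41:33--38, 1975.

\bibitem{EEL19}
E.~O.~Endo, A.~C.~D.~van Enter, and A.~Le~Ny. The roles of random boundary
conditions in spin systems. arXiv:1911.10490.

\bibitem{EEL24}
E.~O.~Endo, A.~C.~D.~van Enter, and A.~Le~Ny. On long range Ising models
with random boundary conditions. arXiv:2405.08374.

\bibitem{EMN}
A.~C.~D.~van Enter, I.~Medve\v d, and K.~Neto\v cn\'y. Chaotic size
dependence in the Ising model with random boundary conditions.
\emph{Markov Process. Related Fields}, 8:479--508, 2002.
arXiv:math-ph/0108011.

\bibitem{ENS}
A.~C.~D.~van Enter, K.~Neto\v cn\'y, and H.~G.~Schaap. On the Ising model
with random boundary condition.
\emph{J. Stat. Phys.}, 118:997--1056, 2005. arXiv:math-ph/0408024.

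\bibitem{ENS06}
A.~C.~D.~van Enter, K.~Neto\v cn\'y, and H.~G.~Schaap. Incoherent boundary
conditions and metastates.
\emph{IMS Lecture Notes Monogr. Ser.}, 48:144--153, 2006.

\bibitem{Er}
P.~Erd\H os. On a lemma of Littlewood and Offord.
\emph{Bull. Amer. Math. Soc.}, 51:898--902, 1945.

\bibitem{FP}
J.~Fr\"ohlich and C.-E.~Pfister. Semi-infinite Ising model II. The wetting
and layering transitions. \emph{Commun. Math. Phys.}, 112:51--74, 1987.

\bibitem{Gr}
G.~Grimmett. \emph{The Random-Cluster Model}. Springer, Berlin, 2006.

\bibitem{Ha}
L.~H.~Harper. Optimal numberings and isoperimetric problems on graphs.
\emph{J. Combin. Theory}, 1:385--393, 1966.

\bibitem{Le}
J.~L.~Lebowitz. GHS and other inequalities.
\emph{Commun. Math. Phys.}, 35:87--92, 1974.

\bibitem{LSS}
T.~M.~Liggett, R.~H.~Schonmann, and A.~M.~Stacey. Domination by product
measures. \emph{Ann. Probab.}, 25:71--95, 1997.

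\bibitem{McD}
C.~McDiarmid. On the method of bounded differences. In \emph{Surveys in
Combinatorics}, pages 148--188. Cambridge University Press, 1989.

\bibitem{NS92}
C.~M.~Newman and D.~L.~Stein. Multiple states and thermodynamic limits in
short-ranged Ising spin-glass models.
\emph{Phys. Rev. B}, 46:973--982, 1992.

\bibitem{NS97}
C.~M.~Newman and D.~L.~Stein. Metastate approach to thermodynamic chaos.
\emph{Phys. Rev. E}, 55:5194--5211, 1997.

\bibitem{OD}
R.~O'Donnell. \emph{Analysis of Boolean Functions}. Cambridge University
Press, 2014.

\bibitem{Pi}
\'A.~Pisztora. Surface order large deviations for Ising, Potts and
percolation models.
\emph{Probab. Theory Relat. Fields}, 104:427--466, 1996.

\bibitem{Ti}
\'A.~Tim\'ar. Boundary-connectivity via graph theory.
\emph{Proc. Amer. Math. Soc.}, 141:475--480, 2013.

\end{thebibliography}

\end{document}
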